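\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremT}{Theorem T}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Identities in absolute-valued algebras]{Inner products and fourth-power identities \\ in absolute-valued algebras}
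\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The purpose of this paper is to determine all real absolute-valued algebras satisfying $x^2x^2=x(xx^2)$, with no assumption on the dimension, on the norm or on the existence of idempotents. There are exactly seven: $\R$, $\C$, $\Hq$, $\Oc$ and the three algebras obtained from $\C$, $\Hq$, $\Oc$ by taking $x\overline{y}$ as the product. In particular, this identity forces finite dimension, and so does its mirror image $x^2x^2=(x^2x)x$. The classification rests on a general theorem. If an absolute-valued algebra satisfies an identity $uw=\pm u'w'$, where $u,w,u',w'$ are nonassociative words and $u,u'$ have different multidegrees, then its norm comes from an inner product. This applies to every identity of the form $(a,b,c)=0$ with $a,b,c$ words, and hence to all eight identities $(x^p,x^q,x^r)=0$ with $p,q,r\in\{1,2\}$.
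\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{absolute-valued algebra} is a nonzero real algebra $A$, not necessarily associative or unital, with a norm such that $\|xy\|=\|x\|\,\|y\|$ for all $x,y\in A$. In finite dimension these algebras are rigid: by a theorem of Albert \cite{Albert47}, the dimension is $1$, $2$, $4$ or $8$ and the norm comes from an inner product. Urbanik and Wright \cite{UW} showed that the only unital ones are $\R$, $\C$, $\Hq$ and $\Oc$. In general, on the other hand, there is no restriction on the local geometry, since every Banach space embeds isometrically into an absolute-valued algebra \cite{BMR}. Much of the theory (see \cite{CR}) is therefore concerned with deciding which algebraic conditions force an inner product, and which force finite dimension.

Power-associativity is one such condition \cite{EMM}. Write $(a,b,c):=(ab)c-a(bc)$. Over $\R$, power-associativity is equivalent to the pair of identities
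\[
(x,x,x)=0 \qquad\text{and}\qquad (x,x,x^2)=0,
\]
and the second may be replaced by $(x^2,x,x)=0$ (see \cite{Albert48}). It is natural to ask what each of them implies on its own. More generally, one asks this for the eight identities
\begin{equation}\label{eq:pqr}
(x^p,x^q,x^r)=0, \qquad p,q,r\in\{1,2\}
\end{equation}
(see the survey \cite{ChR}). The question for $(x,x,x)=0$ has recently been answered in \cite{TPA}. In this paper we answer it for $(x,x,x^2)=0$ and $(x^2,x,x)=0$. We also prove that the norm comes from an inner product for every identity in \eqref{eq:pqr}, and in fact for a much larger class of identities.

\subsection{A key result and the main theorems}

By a \emph{word} we mean a product of variables with a specified bracketing. Our first main theorem has no restriction on the degree or on the number of variables.

\begin{theorem}\label{thm:inner}
Let $u,w,u',w'$ be words, and suppose that some variable occurs a different number of times in $u$ and in $u'$. Let $\varepsilon\in\{1,-1\}$. If an absolute-valued algebra satisfies the identity $uw=\varepsilon\,u'w'$, then its norm comes from an inner product.
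\end{theorem}

For $\K\in\{\C,\Hq,\Oc\}$, let $\K^*$ and ${}^*\K$ denote the normed space $\K$ with the product $(x,y)\mapsto x\overline{y}$ and $(x,y)\mapsto\overline{x}y$, respectively. The second main theorem is the classification.

\begin{theorem}\label{thm:class}
Let $A$ be an absolute-valued algebra.
\begin{itemize}
\item[$(\mathrm{a})$] $A$ satisfies $(x,x,x^2)=0$ if and only if it is isomorphic to one of
\[
\R,\quad \C,\quad \Hq,\quad \Oc,\quad \C^*,\quad \Hq^*,\quad \Oc^*.
\]
\item[$(\mathrm{b})$] $A$ satisfies $(x^2,x,x)=0$ if and only if it is isomorphic to one of
\[
\R,\quad \C,\quad \Hq,\quad \Oc,\quad {}^*\C,\quad {}^*\Hq,\quad {}^*\Oc.
\]
\end{itemize}
\end{theorem}

The key to Theorem \ref{thm:inner} is a result that involves no identity. It says that a non-Euclidean absolute value makes the product behave like a tensor product on large subspaces of an ultrapower $A_\U$ of $A$.

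\begin{theoremT}
Let $A$ be an absolute-valued algebra whose norm does not come from an inner product. For every $n\geq1$, there is an $n$-dimensional subspace $U$ of $A_\U$ with the following property: for every $k\geq 1$ and every bracketing of a product of $k$ factors, the induced linear map $U^{\otimes k}\to A_\U$ is injective.
\end{theoremT}

The argument runs as follows. A relation $uw=u'w'$ makes the span of $u$ and $u'$ Euclidean. If the algebra is strictly convex, it also forces $u'w$ to be a linear combination of $uw$ and $uw'$ (\textit{Lemma \ref{lem:planes}}). We show that an identity as in Theorem \ref{thm:inner} always implies strict convexity (\textit{Proposition \ref{prop:strict}}). When $\deg u<\deg u'$, the values of $u'w$ thus lie in the span of the values of two words of smaller degree, which is incompatible with Theorem T.

Once the norm is Euclidean, its square is an irreducible polynomial. Under the identity $(x,x,x^2)=0$, we prove that this polynomial divides the cubic form $\ip{x}{x^2}$ (\textit{Proposition \ref{prop:divides}}). The quotient then turns out to be the inner product with a right unit.

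\subsection{Earlier work and significance}

El-Mallah proved that an absolute-valued algebra satisfying $(x,x,x)=0$ is finite-dimensional provided that its norm comes from an inner product \cite{EM83}, and he classified the finite-dimensional ones \cite{EM87}. The hypothesis on the norm was removed in \cite{TPA}. Theorem \ref{thm:inner} removes that hypothesis for all associator identities at once. Combined with \cite{EM83}, it also recovers the theorem of \cite{TPA}, which we do not use.

The identity $(x,x,x^2)=0$ was investigated by El-Mallah in \cite{EM01}. He gave additional conditions under which the algebra is $\R$, $\C$, $\Hq$ or $\Oc$, together with a two-dimensional example different from $\C$. Chandid, Ram\'irez and Rochdi \cite{CRR} described the four-dimensional algebras satisfying any one of the identities \eqref{eq:pqr}, leaving dimension eight open. Other results on \eqref{eq:pqr} assume a one-sided unit or a central idempotent (see, for instance, \cite{DRR,EMEA}). As far as we know, Theorem \ref{thm:class} is new even for inner product spaces, and even in dimension eight.

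The conclusion of Theorem \ref{thm:inner} cannot be strengthened to finite dimension: the identities $(x^2,x,x^2)=0$ and $(x^2,x^2,x^2)=0$ have well-known infinite-dimensional models (Remark \ref{rem:examples}). For the three remaining identities in \eqref{eq:pqr}, namely $(x,x^2,x)=0$, $(x,x^2,x^2)=0$ and $(x^2,x^2,x)=0$, we do not decide whether the dimension is finite. Theorem \ref{thm:inner} reduces that question to inner product spaces.

\section{Absolute-valued algebras}

This section fixes the notation, states the classical theorems we need, and describes the effect of a single relation $uw=u'w'$. Completeness is never assumed.

\subsection{Words and ultrapowers}

Let $A$ be an absolute-valued algebra. It has no zero divisors, so nonzero factors can be cancelled. We write $x^2:=xx$, and an expression such as $xy^2$ always means $x(y^2)$.

A word $\omega$ of degree $k$ in one variable determines a $k$-linear map $\omega[x_1,\ldots,x_k]$, obtained by inserting $x_1,\ldots,x_k$ from left to right. We put $\omega(x):=\omega[x,\ldots,x]$. Then
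\begin{equation}\label{eq:wordnorm}
\|\omega[x_1,\ldots,x_k]\|=\|x_1\|\cdots\|x_k\| .
\end{equation}
A \emph{signed word} is a word multiplied by $1$ or $-1$; it also satisfies \eqref{eq:wordnorm}. On a finite-dimensional subspace of $A$, the map $x\mapsto\omega(x)$ is a polynomial map with values in a finite-dimensional space.

Fix a free ultrafilter $\U$ on $\Nat$. The \emph{ultrapower} $A_\U$ is the space of bounded sequences $(x_n)$ in $A$ modulo those with $\lim_\U\|x_n\|=0$. With the norm $\lim_\U\|x_n\|$ and the termwise product, it is an absolute-valued algebra. It contains $A$ and satisfies every identity satisfied by $A$. A sequence $(f_n)$ of linear functionals of norm at most $1$ on $A$ defines such a functional on $A_\U$, namely $(x_n)\mapsto\lim_\U f_n(x_n)$. Ultrapowers were used in this subject in \cite{KRR}.

\subsection{Classical theorems and examples}

We call a normed space \emph{Euclidean} if its norm comes from an inner product. We call it \emph{strictly convex} if its unit sphere contains no nondegenerate segment. The following are the only specialized results on which our proofs depend.

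\begin{theorem}\label{thm:classical}
Let $E$ be a real normed space and let $A$ be an absolute-valued algebra.
\begin{itemize}
\item[$(\mathrm{a})$] \emph{(Jordan and von Neumann \cite{JvN})} If the parallelogram law holds in $E$, then $E$ is Euclidean.
\item[$(\mathrm{b})$] \emph{(Schoenberg \cite{Sch})} If $\|a+b\|^2+\|a-b\|^2\geq4$ for all unit vectors $a,b\in E$, then $E$ is Euclidean.
\item[$(\mathrm{c})$] \emph{(Urbanik and Wright \cite{UW})} If $A$ has a two-sided unit, then it is isomorphic to $\R$, $\C$, $\Hq$ or $\Oc$.
\end{itemize}
\end{theorem}

The isomorphism in $(\mathrm{c})$ is isometric. Indeed, two absolute values on a finite-dimensional algebra are equivalent norms, and repeated squaring shows that they coincide.

\begin{remark}\label{rem:examples}
$(1)$ Let $(e_n)$ be the standard basis of $\ell_p$, $1\leq p<\infty$, and let $\iota:\Nat\times\Nat\to\Nat$ be injective. The rule $e_me_n:=e_{\iota(m,n)}$ makes $\ell_p$ an absolute-valued algebra (compare \cite{UW,BMR}). It is not Euclidean if $p\neq2$.

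$(2)$ The next construction is of the type introduced by Urbanik \cite{Urb}. Take a unit vector $e\in\ell_2$ and a linear isometry $j$ from the Hilbert exterior square of $\ell_2$ into $e^\perp$. The product $xy:=\ip{x}{y}e+j(x\wedge y)$ is absolute-valued. It satisfies $x^2=\|x\|^2e$ and $(ex)e=e(xe)$. Hence $(x^2,x,x^2)=0$ and $(x^2,x^2,x^2)=0$.
\end{remark}

\subsection{Euclidean planes}

The first part of the next lemma adapts the argument used in \cite{UW} for commuting elements.

\begin{lemma}\label{lem:planes}
Let $A$ be an absolute-valued algebra and let $u,w,u',w'$ be nonzero elements of $A$ with $uw=u'w'$.
\begin{itemize}
\item[$(\mathrm{a})$] The subspaces $\spn\{u,u'\}$ and $\spn\{w,w'\}$ are Euclidean.
\item[$(\mathrm{b})$] If $A$ is strictly convex, then
\begin{equation}\label{eq:companion}
\|u'\|^2\,uw'-2\ip{u}{u'}\,uw+\|u\|^2\,u'w=0 .
\end{equation}
\end{itemize}
\end{lemma}

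\begin{proof}
If $u'=\mu u$ with $\mu\in\R$, then $w=\mu w'$ by cancellation, and both assertions are immediate. So let $E:=\spn\{u,u'\}$ be a plane. Define a linear map $T:E\to\spn\{w,w'\}$ by $Tu:=w'$ and $Tu':=w$, and put $\beta(a,b):=a(Tb)$. The bilinear map $\beta$ is symmetric, because $\beta(u,u')=uw=u'w'=\beta(u',u)$. Taking norms gives $\|a\|\,\|Tb\|=\|b\|\,\|Ta\|$. Thus there is $c>0$ such that
\[
\|Ta\|=c\|a\| \quad\text{and}\quad \|\beta(a,b)\|=c\|a\|\,\|b\| \qquad\text{for all } a,b\in E.
\]

$(\mathrm{a})$ We have $4\beta(a,b)=\beta(a+b,a+b)-\beta(a-b,a-b)$. For unit vectors $a,b$, this gives $4\leq\|a+b\|^2+\|a-b\|^2$. By Theorem \ref{thm:classical}$(\mathrm{b})$, $E$ is Euclidean, and so is $T(E)$.

$(\mathrm{b})$ Let $a,b\in E$ be orthonormal. The vectors $\beta(a,a)$ and $-\beta(b,b)$ have norm $c$, and their sum $\beta(a+b,a-b)$ has norm $2c$. By strict convexity they are equal. Consequently $\|b\|^2\beta(a,a)+\|a\|^2\beta(b,b)=0$ whenever $a\perp b$. The choice $a=u$, $b=u'-\|u\|^{-2}\ip{u}{u'}u$ gives \eqref{eq:companion}.
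\end{proof}

\section{Strict convexity}

We now show that the identities of Theorem \ref{thm:inner} exclude segments from the unit sphere. Along such a segment the norm is constant, while words are polynomials in the parameter. The idea is to extend a polynomial relation from the segment to the whole line through it, where the norm is no longer constant.

\subsection{The choice of a segment}

We need a segment along which the sum and the difference of two given words have constant norming functionals. Long products provide one.

\begin{lemma}\label{lem:segment}
Let $A$ be an absolute-valued algebra which is not strictly convex, and let $u,u'$ be signed words in one variable. Then there exist $b,c\in A_\U$ with $c\neq0$, and linear functionals $f_+,f_-$ of norm at most $1$ on $A_\U$, such that for every $t\in[-1,1]$:
\begin{itemize}
\item[$(\mathrm{i})$] $\|b+tc\|=1$,
\item[$(\mathrm{ii})$] $f_\pm\big(u(b+tc)\pm u'(b+tc)\big)=\|u(b)\pm u'(b)\|$.
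\end{itemize}
\end{lemma}

\begin{proof}
Choose $y,z\in A$ with $z\neq0$ and $\|y+tz\|=1$ for $|t|\leq1$. For $n\geq1$ and $\tau\in[-1,1]^n$, consider the unit vector
\[
\pi(\tau):=\big(\cdots\big((y+\tau_1z)(y+\tau_2z)\big)\cdots\big)(y+\tau_nz).
\]
Put $b_n:=\pi(0)$. If $\tau_i=t$ and all other coordinates of $\tau$ vanish, then $\pi(\tau)=b_n+tc_{n,i}$, where $\|c_{n,i}\|=\|z\|$.

Let $\omega$ be a signed word of degree $k$ and let $f$ be a functional of norm at most $1$ on $A$. Set
\[
\delta_i(f,\omega):=\sup_{|t|\leq1}\big|f\big(\omega(b_n+tc_{n,i})\big)-f\big(\omega(b_n)\big)\big|.
\]
We claim that
\begin{equation}\label{eq:parseval}
\sum_{i=1}^n\delta_i(f,\omega)^2\leq2^k .
\end{equation}
The function $f\big(\omega[\pi(\tau^{1}),\ldots,\pi(\tau^{k})]\big)$ is a polynomial of degree at most one in each of the $nk$ variables $\tau^j_i$, and it is bounded by $1$ in absolute value on $\{-1,1\}^{nk}$. By Parseval's identity, the squares of its coefficients have sum at most $1$. For a nonempty set $S\subset\{1,\ldots,k\}$, let $\gamma_{i,S}$ be the coefficient of $\prod_{j\in S}\tau^j_i$. Different pairs $(i,S)$ give different monomials, and
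\[
f\big(\omega(b_n+tc_{n,i})\big)-f\big(\omega(b_n)\big)=\sum_{S\neq\emptyset}\gamma_{i,S}\,t^{|S|}.
\]
Hence $\delta_i(f,\omega)^2\leq2^k\sum_S\gamma_{i,S}^2$, and \eqref{eq:parseval} follows.

By the Hahn--Banach theorem, there are functionals $f_{n,\pm}$ of norm at most $1$ with $f_{n,\pm}(u(b_n)\pm u'(b_n))=\|u(b_n)\pm u'(b_n)\|$. Add the four inequalities \eqref{eq:parseval} corresponding to $f\in\{f_{n,+},f_{n,-}\}$ and $\omega\in\{u,u'\}$. We find an index $i(n)$ for which all four numbers $\delta_{i(n)}(f,\omega)$ are at most $Cn^{-1/2}$, where $C$ depends only on $u$ and $u'$. The sequences $(b_n)$, $(c_{n,i(n)})$ and $(f_{n,\pm})$ define the required $b$, $c$ and $f_\pm$.
\end{proof}

\subsection{Absence of segments}

\begin{proposition}\label{prop:strict}
Let $u,w,u',w'$ be signed words in one variable with $\deg u\neq\deg u'$. Every absolute-valued algebra $A$ satisfying $u(x)w(x)=u'(x)w'(x)$ is strictly convex.
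\end{proposition}

\begin{proof}
Taking norms in the identity gives $\deg u+\deg w=\deg u'+\deg w'$, so that $\deg w\neq\deg w'$. Suppose that $A$ is not strictly convex, and take $b,c,f_\pm$ from Lemma \ref{lem:segment}. We work in $A_\U$, which satisfies the same identity. For $t\in\R$, put
\[
x_t:=b+tc,\qquad \xi_t:=u(x_t)+u'(x_t),\qquad \eta_t:=u(x_t)-u'(x_t).
\]
Fix $s\in\R$ with $\|x_s\|>1$.

\textit{Step I.} Let $|t|\leq1$. By Lemma \ref{lem:planes}$(\mathrm{a})$, the unit vectors $u(x_t)$ and $u'(x_t)$ span a Euclidean space. In that space $\xi_t\perp\eta_t$ and $\|\xi_t\|^2+\|\eta_t\|^2=4$. Moreover, $\|\xi_t\|\geq f_+(\xi_t)=\|\xi_0\|$ and $\|\eta_t\|\geq f_-(\eta_t)=\|\eta_0\|$. Both inequalities must therefore be equalities. Writing $\rho:=\|\xi_0\|$, we obtain
\begin{equation}\label{eq:flat}
\|\xi_t\|=f_+(\xi_t)=\rho \qquad\text{for } |t|\leq1.
\end{equation}
If $\rho=0$, the polynomial map $t\mapsto\xi_t$ vanishes identically. Then $\|u(x_s)\|=\|u'(x_s)\|$, which contradicts \eqref{eq:wordnorm}. Thus $\rho>0$.

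\textit{Step II.} Put $\zeta:=w(x_s)+w'(x_s)$ and $\zeta':=w(x_s)-w'(x_s)$. These vectors span a Euclidean space, in which
\[
\ip{\zeta}{\zeta'}=\|w(x_s)\|^2-\|w'(x_s)\|^2\neq0 .
\]
In particular $\zeta\neq0$. The identity at $x_s$ can be rewritten as
\begin{equation}\label{eq:rewritten}
\xi_s\zeta'+\eta_s\zeta=0 .
\end{equation}

By \eqref{eq:flat}, the mean $\xi:=\frac12\int_{-1}^1\xi_t\,dt$ has norm $\rho$. Choose a functional $F$ of norm $1$ with $F(\xi\zeta)=\rho\|\zeta\|$. The continuous function $t\mapsto F(\xi_t\zeta)$ is at most $\rho\|\zeta\|$ on $[-1,1]$ and has that mean value, so it equals $\rho\|\zeta\|$ on $[-1,1]$. Hence, for $|t|\leq1$, the inequalities
\[
F\big((\xi_t+h\eta_t)\zeta\big)\leq\|\xi_t+h\eta_t\|\,\|\zeta\|,
\qquad
F\big(\xi_t(\zeta+h\zeta')\big)\leq\rho\,\|\zeta+h\zeta'\|
\]
hold for all $h\in\R$, with equality at $h=0$. Their right-hand sides are differentiable at $h=0$, because the spaces involved are Euclidean. Comparing derivatives, we get
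\[
F(\eta_t\zeta)=0 \qquad\text{and}\qquad F(\xi_t\zeta')=\rho\,\frac{\ip{\zeta}{\zeta'}}{\|\zeta\|}.
\]
The left-hand sides are polynomials in $t$, so both equalities remain true at $t=s$. Their sum gives $F(\xi_s\zeta'+\eta_s\zeta)\neq0$, contradicting \eqref{eq:rewritten}.
\end{proof}

\section{Extremal arrays and the inner product}

In this section we prove Theorem T and Theorem \ref{thm:inner}. We start from a pair of vectors that violates the parallelogram law as much as possible, and we multiply it by itself repeatedly. Amplification by tensor powers is a familiar tool for multiplicative norms (see, for instance, \cite{AN}). Here the difficulty is that the product is not known to be injective on tensors; this is precisely what has to be proved.

\subsection{Extremal arrays}

For a finite family $X$ of vectors in a normed space, let $\E(X)$ be the sum of the squares of their norms. Consider the involution
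\[
H(a,b):=\left(\frac{a+b}{\sqrt2},\frac{a-b}{\sqrt2}\right).
\]
The \emph{von Neumann--Jordan constant} \cite{Cla} of an absolute-valued algebra $A$ is
\[
\kappa:=\sup_{(a,b)\neq(0,0)}\frac{\E(H(a,b))}{\E(a,b)}\in[1,2].
\]
If $\kappa=1$, then $H$ preserves $\E$, since $H$ is an involution. In that case $A$ is Euclidean by Theorem \ref{thm:classical}$(\mathrm{a})$. The ultrapower $A_\U$ has the same constant as $A$, and in $A_\U$ the supremum is attained.

\textit{Until the end of Section \ref{subsec:indep}, $A$ denotes an absolute-valued algebra for which $\kappa>1$.}

An \emph{array} is a map $X:G\to A$, where $G$ is a vector space of finite dimension $m\geq1$ over $\F_2$. Its Walsh transform is
\[
\widehat X(\chi):=2^{-m/2}\sum_{g\in G}\chi(g)X(g),
\]
where $\chi$ runs over the characters $G\to\{1,-1\}$. A basis $h_1,\ldots,h_m$ of $G$ identifies both $G$ and its character group with $\F_2^m$. With this identification, $\widehat X=H_m\cdots H_1X$, where $H_j$ applies $H$ to each pair of entries whose indices differ only in the $j$-th coordinate. Each $H_j$ multiplies $\E$ by at most $\kappa$, so $\E(\widehat X)\leq\kappa^m\E(X)$.

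\begin{definition}
A pair $(a,b)$ of elements of $A$ is \emph{tight} if $\E(H(a,b))=\kappa\,\E(a,b)$. An array $X$ is \emph{extremal} if $X\neq0$ and $\E(\widehat X)=\kappa^m\E(X)$.
\end{definition}

Tightness is unaffected by interchanging the two entries or changing their signs. A nonzero tight pair is an extremal array on $\F_2$. Extremality does not depend on a basis of $G$, and the next lemma exploits this freedom.

\begin{lemma}\label{lem:arrays}
Let $X:G\to A$ and $Y:G'\to A$ be extremal arrays.
\begin{itemize}
\item[$(\mathrm{a})$] The array $XY:(g,g')\mapsto X(g)Y(g')$ on $G\times G'$ is extremal, and its transform is $\widehat X\,\widehat Y$.
\item[$(\mathrm{b})$] If $g\neq g'$ are elements of $G$, then $(X(g),X(g'))$ is tight.
\item[$(\mathrm{c})$] If $\chi\neq\chi'$ are characters of $G$, then $H(\widehat X(\chi),\widehat X(\chi'))$ is tight.
\end{itemize}
\end{lemma}

\begin{proof}
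Point $(\mathrm{a})$ follows from bilinearity and from the rule $\E(XY)=\E(X)\E(Y)$, which holds for arbitrary families.

Since $X$ is extremal, for every basis each step in $\widehat X=H_m\cdots H_1X$ multiplies $\E$ by exactly $\kappa$. Hence every pair to which $H$ is applied in this process is tight. For $(\mathrm{b})$, take a basis with $h_1=g+g'$ and consider the first step. For $(\mathrm{c})$, take a basis in which $h_1,\ldots,h_{m-1}$ span the kernel of $\chi\chi'$, and consider the last step.
\end{proof}

\begin{lemma}\label{lem:balanced}
If $(a,b)$ is tight, then $\|a\|=\|b\|$ and $\|a+b\|^2=\|a-b\|^2=\kappa\,(\|a\|^2+\|b\|^2)$.
\end{lemma}

\begin{proof}
Let $\T$ be the set of nonzero tight pairs. Apply Lemma \ref{lem:arrays} to the array $XX$ with $X\in\T$. Points $(\mathrm{b})$ and $(\mathrm{c})$ show that both $\T$ and $H(\T)$ are invariant under $(a,b)\mapsto(a^2,b^2)$.

Suppose that one of these two sets contains a pair whose entries have different norms. After interchanging and scaling, we may assume that $\|b\|<\|a\|=1$. Repeated squaring produces pairs $(a_n,b_n)$ in the same set with $\|a_n\|=1$ and $\|b_n\|\to0$. Then $\E(H(a_n,b_n))/\E(a_n,b_n)\to1$. But this ratio equals $\kappa$ on $\T$ and $\kappa^{-1}$ on $H(\T)$, a contradiction. Hence $\|a\|=\|b\|$ and $\|a+b\|=\|a-b\|$ for every tight pair, and the stated value follows from tightness.
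\end{proof}

\subsection{Linear independence}\label{subsec:indep}

\begin{proposition}\label{prop:indep}
The entries of an extremal array $X:G\to A$ are linearly independent.
\end{proposition}

\begin{proof}
Let $A'$ be the dual space of $A$. The map $H$ on pairs in $A'$ is the adjoint of the map $H$ on pairs in $A$, where pairs are normed by $\E^{1/2}$. So it also multiplies $\E$ by at most $\kappa$.

For each character $\chi$, choose $\Phi(\chi)\in A'$ with
\[
\|\Phi(\chi)\|=\|\widehat X(\chi)\| \qquad\text{and}\qquad \Phi(\chi)\big(\widehat X(\chi)\big)=\|\widehat X(\chi)\|^2 .
\]
Let $F:G\to A'$ be the map with Walsh transform $\widehat F=\kappa^{-m}\Phi$. Note that $F$ does not depend on a basis, and that $\E(\widehat F)=\kappa^{-m}\E(X)$.

Now fix a basis of $G$. For $0\leq j\leq m$, put $X_j:=H_j\cdots H_1X$ and $F_j:=H_j\cdots H_1F$. The sum $\sum_gF_j(g)(X_j(g))$ is independent of $j$, and for $j=m$ it equals $\E(X)$. Furthermore,
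\[
\E(X_j)=\kappa^j\E(X),\qquad \E(F_j)\leq\kappa^{m-j}\E(\widehat F)=\kappa^{-j}\E(X).
\]
Therefore
\[
\sum_g\Big(\kappa^j\|F_j(g)\|^2+\kappa^{-j}\|X_j(g)\|^2-2F_j(g)\big(X_j(g)\big)\Big)\leq0 .
\]
The summand is at least $\big(\kappa^{j/2}\|F_j(g)\|-\kappa^{-j/2}\|X_j(g)\|\big)^2$. So each summand and each of these squares vanishes, and we obtain
\begin{equation}\label{eq:norming}
F_j(g)\big(X_j(g)\big)=\kappa^{-j}\|X_j(g)\|^2 \qquad\text{for all $j$ and $g$.}
\end{equation}

For $j=0$, this says that $F(g)(X(g))=\|X(g)\|^2$. Given $g\neq g'$, use \eqref{eq:norming} with $j=1$ and a basis with $h_1=g+g'$. By Lemmas \ref{lem:arrays}$(\mathrm{b})$ and \ref{lem:balanced},
\[
\big(F(g)+F(g')\big)\big(X(g)+X(g')\big)=\kappa^{-1}\|X(g)+X(g')\|^2=\|X(g)\|^2+\|X(g')\|^2 .
\]
It follows that $F(g)(X(g'))+F(g')(X(g))=0$.

Finally, suppose that $\sum_g\alpha_gX(g)=0$ with $\alpha_g\in\R$. Applying the functional $\sum_g\alpha_gF(g)$ gives $\sum_g\alpha_g^2\|X(g)\|^2=0$. By Lemmas \ref{lem:arrays}$(\mathrm{b})$ and \ref{lem:balanced}, all entries of $X$ have the same nonzero norm. Hence every $\alpha_g$ is zero.
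\end{proof}

\subsection{Existence of the inner product}

\begin{proof}[Proof of Theorem T]
The algebra $A_\U$ has $\kappa>1$ and contains a nonzero tight pair. By Lemma \ref{lem:arrays}$(\mathrm{a})$, it contains an extremal array $X$ on $G=\F_2^m$ for every $m\geq1$. Choose $m$ with $2^m\geq n$, and let $U$ be the span of $n$ entries of $X$. By Proposition \ref{prop:indep}, $\dim U=n$.

Let $\omega$ be a word of degree $k$. By Lemma \ref{lem:arrays}$(\mathrm{a})$ and induction on $k$, the array $(g_1,\ldots,g_k)\mapsto\omega[X(g_1),\ldots,X(g_k)]$ on $G^k$ is extremal. Its entries are linearly independent by Proposition \ref{prop:indep}. So the induced map $U^{\otimes k}\to A_\U$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
We first pass to one variable. If $u$ and $u'$ have different total degrees, substitute $x$ for every variable. Otherwise, substitute $x^2$ for one variable that occurs a different number of times in $u$ and $u'$, and $x$ for all the others. After absorbing $\varepsilon$ into $w'$, and interchanging the two sides if necessary, we obtain an identity
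\[
u(x)w(x)=u'(x)w'(x)
\]
between signed words, with $j:=\deg u'-\deg u>0$. By \eqref{eq:wordnorm}, both sides have the same degree $D$. Thus $u'w$ has degree $D+j$ and $uw'$ has degree $D-j$.

The algebra $A_\U$ satisfies this identity, so it is strictly convex by Proposition \ref{prop:strict}. Lemma \ref{lem:planes}$(\mathrm{b})$ then gives
\begin{equation}\label{eq:span}
u'(x)w(x)\in\spn\{u(x)w(x),\,u(x)w'(x)\}\qquad\text{for all } x\in A_\U .
\end{equation}

Suppose that $A$ is not Euclidean, and let $U$ be an $n$-dimensional subspace as in Theorem T. The tensors $x^{\otimes k}$ with $x\in U$ span the symmetric part of $U^{\otimes k}$. Hence the values on $U$ of a signed word of degree $k$ span a space of dimension exactly $\binom{n+k-1}{k}$. From \eqref{eq:span} we get
\[
\binom{n+D+j-1}{D+j}\leq\binom{n+D-1}{D}+\binom{n+D-j-1}{D-j}
\]
for every $n$. The left-hand side has degree $D+j$ in $n$ and the right-hand side has degree $D$, so this fails for large $n$.
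\end{proof}

\begin{corollary}\label{cor:assoc}
Let $a,b,c$ be words in any number of variables. Every absolute-valued algebra satisfying $(a,b,c)=0$ is Euclidean. In particular, this holds for each of the identities \eqref{eq:pqr}.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:inner} with $u=ab$, $w=c$, $u'=a$ and $w'=bc$.
\end{proof}

\section{The identity $(x,x,x^2)=0$}

\textit{Throughout this section, up to the proof of Theorem \ref{thm:class}, $A$ denotes an absolute-valued algebra of dimension at least two satisfying $x^2x^2=x(xx^2)$.}

By Corollary \ref{cor:assoc}, $A$ is Euclidean. Put $N(x):=\|x\|^2$. Polarizing $N(vz)=N(v)N(z)$, we obtain the usual composition formulas
\begin{gather}
\ip{vz}{vz'}=N(v)\ip{z}{z'}=\ip{zv}{z'v},\label{eq:comp1}\\
\ip{vz}{v'z'}+\ip{vz'}{v'z}=2\ip{v}{v'}\ip{z}{z'}.\label{eq:comp2}
\end{gather}

\subsection{Computations in the span of $x$ and $x^2$}

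With each $x\in A$ we associate the vectors
\[
y:=x^2,\qquad a:=xy,\qquad b:=yx,\qquad d:=a+b,
\]
and the numbers
\[
N:=N(x),\qquad p:=\ip{x}{y},\qquad r:=\ip{x}{a},\qquad s:=\ip{x}{b}.
\]
We write $p(x)$ when the argument has to be displayed. In this notation the identity reads $y^2=xa$. For $t\in\R$, the element $x_t:=x+ty$ satisfies
\begin{equation}\label{eq:xt}
x_t^2=y+td+t^2y^2,\qquad N(x_t)=N+2tp+t^2N^2 .
\end{equation}
Let $Q$ be the coefficient of $t^2$ in $x_t^2x_t^2$, that is,
\begin{equation}\label{eq:Q}
Q=d^2+yy^2+y^2y .
\end{equation}

\begin{lemma}\label{lem:formulas}
For every $x\in A$, we have:
\begin{itemize}
\item[$(\mathrm{a})$] $\ip{y}{a}=\ip{y}{b}=Np$, $\ \ip{y^2}{y}=Nr$ and $\ip{a}{b}=2p^2-Nr$;
\item[$(\mathrm{b})$] $N^2a-2p\,y^2+N\,ya=0$;
\item[$(\mathrm{c})$] $\ip{Q}{y^2}=N^2\,(4Nr+Ns+2p^2-N^3)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(\mathrm{a})$ The first formula is \eqref{eq:comp1}. Next, $\ip{y^2}{y}=\ip{xa}{xx}=Nr$. Finally, \eqref{eq:comp2} gives $\ip{xy}{yx}+\ip{xx}{yy}=2p^2$.

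$(\mathrm{b})$ For $x\neq0$, apply \eqref{eq:companion} with $(u,w,u',w')=(x,a,y,y)$.

$(\mathrm{c})$ Since $xa=y^2$, formula \eqref{eq:xt} yields
\[
x_tx_t^2=a+t\,(2y^2+xb)+t^2\,(xy^2+yd)+t^3\,yy^2 .
\]
By the identity, $Q$ is also the coefficient of $t^2$ in $x_t(x_tx_t^2)$. Hence
\[
Q=x(xy^2+yd)+y(2y^2+xb).
\]
We pair the first term with $y^2=xa$ and the second with $y^2=yy$. By \eqref{eq:comp1},
\[
\ip{Q}{y^2}=N\ip{xy^2+yd}{a}+N^2\ip{2y^2+xb}{y}.
\]
By \eqref{eq:comp1} and $(\mathrm{a})$, we have $\ip{xy^2}{a}=N^2r$ and $\ip{2y^2+xb}{y}=2Nr+Ns$. By \eqref{eq:comp2} and $(\mathrm{a})$,
\begin{align*}
\ip{yd}{a}&=\ip{yd}{xy}=2p\ip{d}{y}-\ip{xa}{xd}\\
&=4Np^2-N(N^3+2p^2-Nr)=2Np^2-N^4+N^2r .
\end{align*}
Substituting these three values gives $(\mathrm{c})$.
\end{proof}

\subsection{The cubic form $\ip{x}{x^2}$}

Let $V\subset A$ be a finite-dimensional subspace of dimension at least two. The positive definite form $N$ is not a product of two real linear forms on $V$, so it is a prime element of the polynomial ring $\R[V]$. We say that $N$ divides a vector-valued polynomial map on $V$ if it divides all of its coordinates.

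\begin{proposition}\label{prop:divides}
There is a linear functional $\lambda$ on $A$ such that $p(x)=N(x)\lambda(x)$ for all $x\in A$.
\end{proposition}

\begin{proof}
It suffices to show that $N$ divides $p$ on every finite-dimensional subspace of dimension at least two. Suppose that this fails on such a subspace $V_0$.

\textit{Step I.} On every finite-dimensional $V\supset V_0$, the prime $N$ does not divide $p$. By Lemma \ref{lem:formulas}$(\mathrm{b})$, it divides $x\mapsto x^2x^2$ on $V$. Consequently there is a map $\Gamma:A\to A$, which is a homogeneous quadratic polynomial on every finite-dimensional subspace, such that
\begin{equation}\label{eq:Gamma}
x^2x^2=N(x)\,\Gamma(x)\qquad\text{and}\qquad\|\Gamma(x)\|=N(x).
\end{equation}
Put $g:=\Gamma(x)$, so that $y^2=Ng$. Applying \eqref{eq:Gamma} to $y$ gives $\Gamma(y)=g^2$. Therefore
\[
\Gamma(x_t)=g+th+t^2g^2,
\]
where $h$ depends polynomially on $x\in V_0$. Comparing the coefficients of $t$ in $\|\Gamma(x_t)\|^2=N(x_t)^2$, we find $\ip{g}{h}=2Np$.

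\textit{Step II.} By \eqref{eq:xt}, the first equality in \eqref{eq:Gamma} at the point $x_t$ is
\[
(y+td+t^2Ng)^2=(N+2tp+t^2N^2)(g+th+t^2g^2).
\]
The coefficients of $t^3$ give
\[
N(dg+gd)=2p\,g^2+N^2h .
\]
Since $N$ does not divide $p$ on $V_0$, it divides $g^2$ there.

The coefficients of $t^2$ give $Q=Ng^2+2ph+N^2g$. Pairing with $y^2=Ng$, we obtain
\[
\ip{Q}{y^2}=N^2\big(\ip{g^2}{g}+4p^2+N^3\big).
\]
Comparison with Lemma \ref{lem:formulas}$(\mathrm{c})$ yields
\[
2p^2=4Nr+Ns-2N^3-\ip{g^2}{g}.
\]
The right-hand side is divisible by $N$ on $V_0$. As $N$ is prime, it divides $p$ on $V_0$, which is a contradiction.
\end{proof}

Since $|p(x)|\leq\|x\|^3$, the functional $\lambda$ has norm at most $1$. Taking the coefficient of $t$ in $p(v+tz)=N(v+tz)\lambda(v+tz)$, we also get
\begin{equation}\label{eq:polar}
\ip{v^2}{z}+\ip{vz}{v}+\ip{zv}{v}=N(v)\lambda(z)+2\lambda(v)\ip{v}{z}
\end{equation}
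for all $v,z\in A$.

\subsection{The classification}

\begin{proposition}\label{prop:unit}
The algebra $A$ has a right unit $e$. Moreover, either $ex=x$ for all $x\in e^\perp$, or $ex=-x$ for all $x\in e^\perp$.
\end{proposition}

\begin{proof}
Let $x$ be a unit vector in $\ker\lambda$; such vectors exist because $\dim A\geq2$. Then $N=1$ and $p=0$, and $y,a,b$ are unit vectors.

\textit{Step I.} By Lemma \ref{lem:formulas}$(\mathrm{a})$ and $(\mathrm{b})$,
\[
\lambda(y)=\ip{y^2}{y}=r \qquad\text{and}\qquad ya=-a .
\]
It follows that $\lambda(a)=\ip{aa}{a}=-\ip{aa}{ya}=-\ip{a}{y}=0$. Now use \eqref{eq:polar} with $v=a$ and $z=y$. Since $\ip{ay}{a}=\ip{ay}{xy}=r$, it becomes $\ip{a^2}{y}+r-1=r$. Thus $\ip{a^2}{y}=1$, and so $a^2=y$.

\textit{Step II.} Keeping $y$ fixed, consider
\[
W:=\{z\in\ker\lambda \;|\; z^2=N(z)\,y\}.
\]
By the Cauchy--Schwarz inequality, $W$ is the zero set of the positive semidefinite quadratic form $z\mapsto N(z)-\ip{z^2}{y}$ on $\ker\lambda$. Hence $W$ is a linear subspace. (This linearity of the fibres is a standard feature of quadratic maps between spheres; see \cite{Yiu}.) Step I applies to every unit vector of $W$, with the same $y$ and therefore with the same $r=\ip{y^2}{y}$. So
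\begin{equation}\label{eq:W}
zy\in W,\qquad y(zy)=-zy,\qquad \ip{zy}{z}=rN(z)\qquad\text{for all } z\in W.
\end{equation}
Both $x$ and $a=xy$ lie in $W$. Polarizing the last equality in \eqref{eq:W} at $x$ and $a$, we find $1+\ip{ay}{x}=2r^2$. Since $\ip{x}{a}=\ip{a}{ay}=r$, it follows that
\[
\|x-2ra+ay\|^2=2+4r^2-8r^2+2(2r^2-1)=0 .
\]
Thus $x=(2rx-a)y$, with $2rx-a\in W$. By \eqref{eq:W}, we conclude that $b=yx=-x$.

\textit{Step III.} We now have $s=-1$ and $d=a-x\in W$, so that $d^2=N(d)\,y=(2-2r)y$. By \eqref{eq:Q} and \eqref{eq:comp1},
\[
\ip{Q}{y^2}=(2-2r)r+2r=4r-2r^2 .
\]
On the other hand, Lemma \ref{lem:formulas}$(\mathrm{c})$ gives $\ip{Q}{y^2}=4r-2$. Hence $r=\pm1$, and consequently $a=rx$.

Put $e:=ry$. Then $\lambda(e)=1=\|e\|$. As $\lambda$ has norm at most $1$, this forces $\lambda=\ip{e}{\cdot}$. In particular, $e$ does not depend on $x$, and $\ker\lambda=e^\perp$. Since $\ip{e^2}{e}=\lambda(e)=1$, we have $e^2=e$. Finally,
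\[
xe=ra=x \qquad\text{and}\qquad ex=rb=-rx .
\]
The first equality holds for every unit vector $x\in e^\perp$, so $e$ is a right unit. The second shows that every nonzero vector of $e^\perp$ is an eigenvector of the linear map $x\mapsto ex$, with eigenvalue $1$ or $-1$. That eigenvalue is therefore the same throughout $e^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
$(\mathrm{a})$ The algebras $\R$, $\C$, $\Hq$, $\Oc$ are alternative, so they satisfy the identity. In $\K^*$ we have $x^2=N(x)1$ and $xx^2=N(x)x$. Hence $x(xx^2)=N(x)^21=x^2x^2$.

Conversely, let $A$ satisfy $(x,x,x^2)=0$. If $\dim A=1$, then $A$ is isomorphic to $\R$. Otherwise, let $e$ be the right unit given by Proposition \ref{prop:unit}. If $ex=x$ on $e^\perp$, then $e$ is a two-sided unit and Theorem \ref{thm:classical}$(\mathrm{c})$ applies.

In the remaining case, $\sigma(x):=ex$ is the isometric involution which fixes $e$ and equals $-1$ on $e^\perp$. The product $x\circ z:=x\,\sigma(z)$ is absolute-valued and has $e$ as a two-sided unit. By Theorem \ref{thm:classical}$(\mathrm{c})$, $(A,\circ)$ is isometrically isomorphic to some $\K\in\{\C,\Hq,\Oc\}$. Under this isomorphism $\sigma$ becomes the standard conjugation. Since $xz=x\circ\sigma(z)$, the algebra $A$ is isomorphic to $\K^*$.

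$(\mathrm{b})$ An algebra satisfies $(x^2,x,x)=0$ if and only if its opposite satisfies $(x,x,x^2)=0$. Conjugation identifies the opposite of $\K$ with $\K$, and the opposite of $\K^*$ with ${}^*\K$. So $(\mathrm{b})$ follows from $(\mathrm{a})$.
\end{proof}

\begin{remark}
$(1)$ The seven algebras in each list are pairwise non-isomorphic, since $\K^*$ and ${}^*\K$ have no two-sided unit.

$(2)$ We do not know whether every nontrivial polynomial identity forces an absolute-valued algebra to be Euclidean. Besides the identities of Theorem \ref{thm:inner}, this is true for every nontrivial multilinear identity whose monomials all have the same bracketing, as one sees directly from Theorem T.
\end{remark}

\end{document}
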